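\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{On the isoperimetric constant and Banach space valued
Poincar\'e inequalities for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a vector-valued form of the Kannan--Lov\'asz--Simonovits inequality.
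First, we show that the spectral gap of a log-concave measure persists for
functions with values in a Banach space $Y$, uniformly in the measure and in the
dimension, if and only if $Y$ is $K$-convex. The main tool is a
Grothendieck-type bound for the trace duality between Gaussian norms.
Second, for every $K$-convex space we deduce a Cheeger inequality, covariance
inequalities, and $L_p$-Poincar\'e inequalities with constant $(p+C_Y)/Is(\mu)$,
where $Is(\mu)$ is the isoperimetric constant. For such spaces, the Gaussian
inequality of Maurey and Pisier thus holds for all isotropic log-concave
measures, with dimension-free constants. Last, we show that finite cotype
characterizes the spaces in which every isotropic log-concave sum is dominated
in mean by the corresponding Gaussian sum.
\end{abstract}

\tableofcontents

\section{The isoperimetric constant and vector-valued functions}

Let $\mu$ be a probability measure on $\RR^n$ with a density. Its
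\textit{isoperimetric constant} $Is(\mu)$ is the largest number such that
\begin{equation}\label{cheeger}
Is(\mu)\int|g-\med(g)|\,d\mu\le\int|\nabla g|\,d\mu
\end{equation}
for all integrable, locally Lipschitz $g:\RR^n\to\RR$, see \citet{BH}. Its
\textit{Poincar\'e constant} $C_P$ is the smallest number such that
$\var(g)\le C_P\int|\nabla g|^2d\mu$ for all such $g$. Suppose that $\mu$ is
log-concave, with covariance matrix $\Sigma$. Then, for a universal constant $C$,
\begin{equation}\label{kls}
\|\Sigma\|_{\op}\le C_P\le 4\,Is(\mu)^{-2}\le C\,\|\Sigma\|_{\op}.
\end{equation}
The first bound comes from linear functions and the second is Cheeger's
inequality. The third was conjectured by \citet{KLS} and has recently been
proved, see \citet[Theorem~1.1]{BKL}, \citet{SZ} and \citet{BK}, together with
the reverse Cheeger inequality of \citet{Ledoux}. In particular, $Is(\mu)$ is of
order one when $\mu$ is \textit{isotropic}, that is, centered with $\Sigma=I$.

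On the real line, \citet{SW} obtained the covariance inequalities
\begin{equation}\label{sw}
|\cov(g,h)|\le p\,Is(\mu)^{-1}\|g'\|_p\,\|h-\EE h\|_{p'},
\qquad \frac1p+\frac1{p'}=1,
\end{equation}
and derived $L_p$-Poincar\'e inequalities and moment bounds from them. Their
starting point is the covariance representation of Hoeffding, in the form given
by \citet{MO}, and they raised the problem of a multivariate extension. For real
functions, $L_p$-Poincar\'e inequalities in $\RR^n$ follow from \eqref{cheeger}
and the chain rule. A representation formula gives more than this. It is linear
in the function, and so it also applies to functions with values in a Banach
space, for which level sets and spectral theory are not available.

Let $Y$ be a real Banach space and let $G$ be a standard Gaussian vector in
$\RR^n$. We measure a linear map $F:\RR^n\to Y$ by
\[
\|F\|_\gamma=\big(\EE\|FG\|^2\big)^{1/2},
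\]
which is the Hilbert--Schmidt norm when $Y$ is a Hilbert space. For a $C^1$
function $f:\RR^n\to Y$, with differential $\nabla f(x):\RR^n\to Y$, we write
\[
\|f\|_p=\Big(\int\|f\|^p\,d\mu\Big)^{1/p},\qquad
\|\nabla f\|_p=\Big(\int\|\nabla f\|_\gamma^p\,d\mu\Big)^{1/p}.
\]
This leads to the question studied here. Does the isoperimetric constant of a
log-concave measure control $Y$-valued functions, in the sense that
\begin{equation}\label{question}
\|f-\EE f\|_p\le C(p,Y)\,Is(\mu)^{-1}\|\nabla f\|_p
\end{equation}
with a constant that depends neither on $\mu$ nor on $n$?

For the Gaussian measure, \eqref{question} holds in every Banach space. This is
the inequality of Maurey and Pisier \citep{Pisier86a}. By the contraction theorem
of \citet{Caffarelli}, it extends to strongly log-concave measures, but with a
constant determined by the least eigenvalue of the Hessian of the potential. The
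covariance inequalities of \citet{MO} and \citet{CCL} depend on this Hessian as
well, and give nothing for the uniform measure on a convex body. Some assumption
on $Y$ is needed in general, since \eqref{question} fails for products of Laplace
distributions when $Y=\ell_\infty$. On the discrete cube, the corresponding
problem was solved by \citet{IVV}, with an argument based on the independence of
the coordinates.

One might hope to deduce \eqref{question} from the scalar spectral gap alone. By
complex interpolation this works for $L_r$ spaces, $1<r<\infty$, and for their
noncommutative analogues. However, \citet{Pisier10} showed that the spaces in
which an arbitrary Markov operator with small scalar norm keeps a small norm are
all superreflexive, and he left open whether every superreflexive space has this
property. The same difficulty is met in the construction of expanders relative to
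Banach spaces, where special structure has to be used \citep{Lafforgue,MN}.

We prove \eqref{question} for every $K$-convex space. This class contains all
uniformly convex spaces, and also some spaces that are not reflexive
\citep{James}. In Section~\ref{sec:gap} we establish a vector-valued spectral gap
and show that it characterizes $K$-convexity. Section~\ref{sec:Lp} contains
\eqref{question} for all $p\ge1$, and the extension of \eqref{sw} to any
dimension. In Section~\ref{sec:moments} we compare the moments of log-concave and
Gaussian sums. To our knowledge, these results are new for general $K$-convex
spaces, and already for general uniformly convex ones.

\section{A spectral gap in $K$-convex spaces}\label{sec:gap}

We recall some facts on Banach spaces, for which we refer to
\citet[Chapters~6, 7 and~9]{HNVW}. The norm $\|F\|_\gamma$ has the ideal property
$\|FM\|_\gamma\le\|F\|_\gamma\|M\|_{\op}$, and it dominates the operator norm of
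$F$. For $F:\RR^n\to Y$ and $H:\RR^n\to Y^*$, put
\[
\langle F,H\rangle=\sum_{i=1}^n\langle Fe_i,He_i\rangle=\EE\langle FG,HG\rangle .
\]
Then $|\langle F,H\rangle|\le\|F\|_\gamma\|H\|_\gamma$, and
$\langle FM,H\rangle=\langle F,HM^T\rangle$ for every $n\times n$ matrix $M$. The
space $Y$ is \textit{$K$-convex} if there is $K<\infty$ such that, for all $n$
and $F$,
\begin{equation}\label{Kconvex}
\|F\|_\gamma\le K\sup\{\langle F,H\rangle:\|H\|_\gamma\le1\}.
\end{equation}
It has \textit{cotype} $q\in[2,\infty)$ with constant $\kappa$ if
$(\sum\|y_i\|^q)^{1/q}\le\kappa\,(\EE\|\sum\varepsilon_iy_i\|^2)^{1/2}$ for all
finite families $(y_i)$, where the $\varepsilon_i$ are independent symmetric
signs. It has \textit{type} $r\in(1,2]$ if
$(\EE\|\sum\varepsilon_iy_i\|^2)^{1/2}\le C(\sum\|y_i\|^r)^{1/r}$. By
\citet{Pisier82}, $Y$ is $K$-convex if and only if it has some type $r>1$, and if
and only if it does not contain $2$-isomorphic copies of all the spaces
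$\ell_1^N$. In this case $Y^*$ is $K$-convex too, and $Y$ and $Y^*$ have a common
finite cotype. Below, $C_Y$ and $c_Y$ denote positive constants that depend only
on $Y$ and may change from line to line.

A log-concave measure $d\mu=e^{-V}dx$ is called \textit{regular} if $V$ is smooth
and $aI\le\nabla^2V\le bI$ for some $a,b>0$. No estimate will depend on $a$ or
$b$. Let $P_t$ be the semigroup with generator $L=\Delta-\nabla V\cdot\nabla$. It
is the transition semigroup of the diffusion
\[
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t,
\]
which is reversible for $\mu$. We write $\EE_x$ when $X_0=x$, and $\EE$ when
$X_0$ has law $\mu$.

\begin{thm}\label{thm:gap}
Let $Y$ be $K$-convex with constant $K$, and let $Y$ and $Y^*$ have cotype $q$
with constant $\kappa$. Let $\mu$ be a regular log-concave measure on $\RR^n$ and
let $t\ge0$. For every $C^1$ function $f:\RR^n\to Y$ with bounded differential,
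\begin{equation}\label{graddecay}
\|\nabla P_tf\|_2\le 24\,q\kappa K\,e^{-t/(2qC_P)}\,\|\nabla f\|_2 .
\end{equation}
Moreover, for every $f\in L_2(\mu;Y)$,
\begin{equation}\label{decay}
\|P_tf-\EE f\|_2\le C_Y\,e^{-t/(2qC_P)}\,\|f-\EE f\|_2 .
\end{equation}
\end{thm}

The proof starts from the formula that underlies the covariance representation
of \citet{HS}. Let $J_t$ be the Jacobian matrix of $X_t$ with respect to $X_0$.
It solves $\dot J_t=-\nabla^2V(X_t)J_t$ with $J_0=I$, so that
$\|J_t\|_{\op}\le1$, and
\begin{equation}\label{rep}
\nabla P_tf(x)=\EE_x\big[\nabla f(X_t)J_t\big].
\end{equation}
For strongly log-concave measures one concludes from the decay of
$\|J_t\|_{\op}$. In general there is no dimension-free decay of this norm, as a
typical point may have directions in which $V$ is nearly affine over a long
distance. We use instead a decay property in which $J_t$ is tested on both sides.

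\begin{lem}\label{lem:tensor}
For $\Phi:\RR^n\to\RR^{n\times n}$, let $T_t\Phi(x)=\EE_x[J_t^T\Phi(X_t)J_t]$.
Then
\[
\int\|T_t\Phi\|_{\HS}^2\,d\mu\le e^{-t/C_P}\int\|\Phi\|_{\HS}^2\,d\mu .
\]
\end{lem}

\begin{proof}
Put $W=\nabla^2V$. For a smooth, compactly supported vector field $w$, let
$\delta w=-\operatorname{div}w+\langle\nabla V,w\rangle$ and
\[
Q(w)=\int\big(\|\nabla w\|_{\HS}^2+\langle Ww,w\rangle\big)\,d\mu .
\]
Two integrations by parts give the Bochner identity
\[
\int(\delta w)^2d\mu
=\int\Big(\sum_{i,j}\partial_iw_j\,\partial_jw_i+\langle Ww,w\rangle\Big)d\mu
\le Q(w).
\]
Let $m=\int w\,d\mu$ and let $\bar x$ be the barycenter of $\mu$. Then
\[
|m|^2=\int\delta w(x)\,\langle m,x-\bar x\rangle\,d\mu(x)
\le\sqrt{Q(w)}\,\sqrt{C_P}\,|m| .
\]
The Poincar\'e inequality, applied to each coordinate, also gives
$\int|w-m|^2d\mu\le C_PQ(w)$. Therefore
\begin{equation}\label{hardy}
\int|w|^2d\mu\le2C_P\,Q(w).
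\end{equation}

By the Markov property and the bound $\|J_t\|_{\op}\le1$, the operators $T_t$
form a strongly continuous semigroup of contractions on
$L_2(\mu;\RR^{n\times n})$. By It\^o's formula, its generator acts on
$C_c^\infty$ as $\mathcal A\Phi=L\Phi-W\Phi-\Phi W$. Since $L$ is essentially
self-adjoint on $C_c^\infty$ and $W$ is bounded, the generator is the
self-adjoint closure of $\mathcal A$. If $w_1,\dots,w_n$ are the columns of
$\Phi$, then by \eqref{hardy},
\[
-\int\tr(\Phi^T\mathcal A\Phi)\,d\mu
=\sum_{j}Q(w_j)+\int\tr(\Phi W\Phi^T)\,d\mu
\ge\frac1{2C_P}\int\|\Phi\|_{\HS}^2\,d\mu .
\]
The lemma follows from the spectral theorem.
\end{proof}

We now have to pass from this Hilbertian estimate to the space $Y$. A
\textit{state} is a symmetric positive semidefinite matrix of trace one. The next
lemma attaches a state to each linear map into a space of finite cotype. It is a
variant of the noncommutative factorization theorem of \citet{Pisier86b}, whose
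extremal argument we follow.

\begin{lem}\label{lem:state}
Let $Y$ have cotype $q$ with constant $\kappa$. For every linear map
$F:\RR^n\to Y$ there is a state $\sigma_F$ such that
\begin{equation}\label{state}
\|FM\|_\gamma\le2\kappa\,\|F\|_\gamma\,\big(\tr(\sigma_FMM^T)\big)^{1/q}
\qquad\text{whenever }\|M\|_{\op}\le1 .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $F\ne0$. Call a finite family $(M_i)$ of matrices admissible
if $\sum M_iM_i^T\le I$, and let $\alpha$ be the supremum of
$(\sum\|FM_i\|_\gamma^q)^{1/q}$ over such families. Let $G_i$ be independent
copies of $G$. Minkowski's inequality, the cotype inequality and the symmetry of
the $G_i$ give
\[
\Big(\sum\|FM_i\|_\gamma^q\Big)^{2/q}
\le\EE\Big(\sum\|FM_iG_i\|^q\Big)^{2/q}
\le\kappa^2\,\EE\Big\|F\sum M_iG_i\Big\|^2\le\kappa^2\|F\|_\gamma^2 .
\]
In the last step we used that $\sum M_iG_i$ is Gaussian with covariance at most
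$I$. Hence $0<\alpha\le\kappa\|F\|_\gamma$.

Fix $\eta>0$ and an admissible family whose value is at least $(1-\eta)\alpha$.
The seminorm
\[
N(A)=\alpha^{-1}\Big(\sum\|FAM_i\|_\gamma^q\Big)^{1/q}
\]
on $\RR^{n\times n}$ satisfies $N(A)\le\|A\|_{\op}$ and $N(I)\ge1-\eta$. By the
Hahn--Banach theorem there is a linear form $\varphi$ with $|\varphi|\le N$ and
$\varphi(I)\ge1-\eta$. If $\|M\|_{\op}\le1$ and $A=(I-MM^T)^{1/2}$, the family
made of $M$ and the $AM_i$ is admissible. Therefore
\begin{equation}\label{extremal}
\|FM\|_\gamma^q\le\alpha^q\big(1-|\varphi((I-MM^T)^{1/2})|^q\big).
\end{equation}
Let $\eta\to0$ and pass to a convergent subsequence. We obtain a linear form
$\varphi$ that satisfies \eqref{extremal} for all $M$, with $\varphi(I)=1$ and
$|\varphi(A)|\le\|A\|_{\op}$. Thus $\varphi(A)=\tr(\sigma_FA)$ for a matrix
$\sigma_F$ of trace one and trace norm at most one, that is, for a state. As
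$(I-MM^T)^{1/2}\ge I-MM^T\ge0$, the right-hand side of \eqref{extremal} is at
most $q\alpha^q\tr(\sigma_FMM^T)$. It remains to note that $q^{1/q}\le2$.
\end{proof}

Inequality \eqref{state} tests $M$ on one side only, which is not enough for
Lemma~\ref{lem:tensor}. When the dual space also has finite cotype, the two
one-sided bounds can be merged into their geometric mean. This is the main step
of the proof.

\begin{prop}\label{prop:two}
Let $Y$ and $Y^*$ have cotype $q$ with constant $\kappa$. For all linear maps
$F:\RR^n\to Y$ and $H:\RR^n\to Y^*$, and all $M$ with $\|M\|_{\op}\le1$,
\[
|\langle FM,H\rangle|\le24\,q\kappa\,\|F\|_\gamma\|H\|_\gamma\,
\Big(\tr\big(\sigma_F^{1/2}M\sigma_H^{1/2}M^T\big)\Big)^{1/q}.
\]
\end{prop}

\begin{proof}
Normalize $\|F\|_\gamma=\|H\|_\gamma=1$, and denote by $\Theta$ the trace on the
right-hand side. For $k\in\mathbb Z$, let $\Pi_k$ and $\Pi_k'$ be the spectral
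projections of $\sigma_F$ and $\sigma_H$ for the interval $(2^{-k-1},2^{-k}]$.
Only finitely many of them are nonzero. Put
$m_{k,l}=\|\Pi_kM\Pi_l'\|_{\HS}^2$. Then
\begin{equation}\label{theta}
\Theta=\|\sigma_F^{1/4}M\sigma_H^{1/4}\|_{\HS}^2
\ge\frac12\sum_{k,l}2^{-(k+l)/2}\,m_{k,l}.
\end{equation}
By \eqref{state}, $F$ vanishes on the kernel of $\sigma_F$, and $H$ vanishes on
the kernel of $\sigma_H$. Consequently,
\[
\langle FM,H\rangle=\sum_{j\in\mathbb Z}\langle FM_j,H\rangle,
\qquad\text{where}\quad M_j=\sum_k\Pi_kM\Pi'_{k+j}.
\]
The blocks of $M_j$ have orthogonal ranges and orthogonal supports, so
$\|M_j\|_{\op}\le1$. For $j\le0$, inequality \eqref{theta} gives
\[
\tr(\sigma_FM_jM_j^T)\le\sum_k2^{-k}m_{k,k+j}\le2^{1-|j|/2}\,\Theta ,
\]
and we apply \eqref{state} to $FM_j$. For $j>0$, it gives
\[
\tr(\sigma_HM_j^TM_j)\le\sum_k2^{-k-j}m_{k,k+j}\le2^{1-|j|/2}\,\Theta ,
\]
and we apply \eqref{state} to $HM_j^T$, using
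$\langle FM_j,H\rangle=\langle F,HM_j^T\rangle$. In both cases,
\[
|\langle FM_j,H\rangle|\le2\sqrt2\,\kappa\,2^{-|j|/(2q)}\,\Theta^{1/q}.
\]
The result follows, since $\sum_j2^{-|j|/(2q)}\le8q$.
\end{proof}

We also need two short-time estimates. The first one is the rotation argument of
Maurey and Pisier, carried out on the driving Brownian motion. The second one
combines the formula of \citet{Bismut} with a comparison of martingales to
Gaussian vectors due to Maurey, which was used in a related setting by
\citet{EL}.

\begin{lem}\label{lem:local}
Let $Y$ be any Banach space, let $f:\RR^n\to Y$ be $C^1$ with bounded
differential, and let $s>0$. For $p\in\{1,2\}$,
\begin{equation}\label{local}
\big(\EE\|f(X_0)-f(X_s)\|^p\big)^{1/p}\le\frac\pi2\sqrt s\,\|\nabla f\|_p .
\end{equation}
Consequently,
\begin{equation}\label{telescope}
\|f-\EE f\|_2\le\frac\pi2\sqrt s\,\sum_{k\ge0}\|\nabla P_{ks}f\|_2 .
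\end{equation}
If $Y$ is $K$-convex with constant $K$, then also
\begin{equation}\label{smoothing}
\|\nabla P_sf\|_2\le\frac K{\sqrt{2s}}\,\|f\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $t=s/2$ and let $B'$ be an independent copy of $B$. For
$\theta\in[0,\pi/2]$, let $X^\theta$ be the diffusion started at $X_0$ and driven
by $B^\theta=B\cos\theta+B'\sin\theta$. The process
$\widetilde B^\theta=\partial_\theta B^\theta$ is a Brownian motion independent
of $(X_0,B^\theta)$. The derivative $D=\partial_\theta X^\theta$ solves the
linear equation
\[
dD_u=-\nabla^2V(X_u^\theta)D_u\,du+\sqrt2\,d\widetilde B_u^\theta,\qquad D_0=0 .
\]
Its propagators are contractions, because $\nabla^2V\ge0$. Hence, conditionally
on $(X_0,B^\theta)$, the vector $D_t$ is centered Gaussian with covariance at
most $2tI=sI$. By the ideal property and stationarity,
\[
\EE\|\partial_\theta f(X_t^\theta)\|^p=\EE\|\nabla f(X_t^\theta)D_t\|^p
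\le s^{p/2}\|\nabla f\|_p^p .
\]
By reversibility, $(X_t^0,X_t^{\pi/2})$ has the same law as $(X_0,X_s)$.
Integrating over $\theta$ proves \eqref{local}. It follows from \eqref{local} and
Jensen's inequality that
$\|P_{ks}f-P_{(k+1)s}f\|_2\le\frac\pi2\sqrt s\,\|\nabla P_{ks}f\|_2$. As
$P_tf\to\EE f$ in $L_2(\mu;Y)$ when $t\to\infty$, we get \eqref{telescope}.

For the last assertion, put $Z=\int_0^sJ_u^T\,dB_u$. Bismut's formula, applied to
the real functions $\langle f,He_i\rangle$, states that
\[
\langle\nabla P_sf(x),H\rangle=\frac1{\sqrt2\,s}\,\EE_x\langle f(X_s),HZ\rangle .
\]
By L\'evy's characterization of Brownian motion, both vectors
$Z\pm\int_0^s(I-J_u^TJ_u)^{1/2}dB_u'$ have the law of $\sqrt s\,G$. Their average
is $Z$, so $\EE_x\|HZ\|^2\le s\|H\|_\gamma^2$. The Cauchy--Schwarz inequality and
\eqref{Kconvex} now give
$\|\nabla P_sf(x)\|_\gamma^2\le\frac{K^2}{2s}P_s(\|f\|^2)(x)$, which we integrate
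against $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $F$ and $H$ be simple functions on $\RR^n$ whose values are linear maps from
$\RR^n$ to $Y$ and to $Y^*$ respectively. Put
$\mathcal T_tF(x)=\EE_x[F(X_t)J_t]$, and
\[
u(x)=\|F(x)\|_\gamma,\quad v(x)=\|H(x)\|_\gamma,\quad
\Phi(x)=u(x)\,\sigma_{F(x)}^{1/2},\quad\Phi'(x)=v(x)\,\sigma_{H(x)}^{1/2}.
\]
These are simple functions too, with $\|\Phi\|_{\HS}=u$ and $\|\Phi'\|_{\HS}=v$.
We apply Proposition~\ref{prop:two} with $M=J_t$, and then H\"older's inequality:
\begin{align*}
\int\langle\mathcal T_tF,H\rangle\,d\mu
&=\EE\big\langle F(X_t)J_t,H(X_0)\big\rangle\\
&\le24\,q\kappa\,\EE\Big[\big(u(X_t)v(X_0)\big)^{1-1/q}
\big(\tr(\Phi(X_t)J_t\Phi'(X_0)J_t^T)\big)^{1/q}\Big]\\
&\le24\,q\kappa\,\big(\|u\|_2\|v\|_2\big)^{1-1/q}
\Big(\int\tr(\Phi'\,T_t\Phi)\,d\mu\Big)^{1/q}.
\end{align*}
By Lemma~\ref{lem:tensor}, the last integral is at most
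$e^{-t/(2C_P)}\|u\|_2\|v\|_2$. We take the supremum over simple $H$ with
$\|v\|_2\le1$ and use \eqref{Kconvex}, to obtain
\[
\Big(\int\|\mathcal T_tF\|_\gamma^2\,d\mu\Big)^{1/2}
\le24\,q\kappa K\,e^{-t/(2qC_P)}\Big(\int\|F\|_\gamma^2\,d\mu\Big)^{1/2}.
\]
The operator $\mathcal T_t$ is a contraction for this norm and simple functions
are dense, so the bound holds for every square integrable $F$. In view of
\eqref{rep}, this proves \eqref{graddecay}.

Inserting \eqref{graddecay} into \eqref{telescope}, with $s=C_P$, yields
$\|f-\EE f\|_2\le C_Y\sqrt{C_P}\,\|\nabla f\|_2$. To prove \eqref{decay}, we may
assume by density that $f$ is $C^1$ with bounded differential, and that
$\EE f=0$. For $t\ge s=C_P$, the preceding inequality, \eqref{graddecay} and
\eqref{smoothing} give in turn
\[
\|P_tf\|_2\le C_Y\sqrt s\,\|\nabla P_{t-s}P_sf\|_2
\le C_Ye^{-t/(2qC_P)}\sqrt s\,\|\nabla P_sf\|_2
\le C_Ye^{-t/(2qC_P)}\|f\|_2 .
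\]
For $t\le C_P$, inequality \eqref{decay} holds because $P_t$ is a contraction.
\end{proof}

The hypothesis of Theorem~\ref{thm:gap} cannot be weakened. The obstruction is
the classical one for the Ornstein--Uhlenbeck semigroup.

\begin{prop}\label{prop:optimal}
A Banach space $Y$ is $K$-convex if and only if there are $C,c>0$ such that
\[
\|P_tf-\EE f\|_2\le Ce^{-ct}\|f-\EE f\|_2
\]
for every $n$, every isotropic regular log-concave measure $\mu$ on $\RR^n$, every
$f\in L_2(\mu;Y)$ and every $t\ge0$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:gap} together with \eqref{kls}. If $Y$ is not
$K$-convex, it contains a $2$-isomorphic copy of $\ell_1(\{-1,1\}^n)$ for each
$n$. Let $\mu$ be the standard Gaussian measure, and let $f(x)$ be the basis
vector indexed by $\sign(x)=(\sign x_i)_{i\le n}$. Then $P_tf(x)$ is the law of
$\sign(X_t)$ given $X_0=x$, and $\EE f$ is the uniform law. Fix $t$ and let
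$n\to\infty$. By the law of large numbers,
$n^{-1}\langle\sign(X_0),\sign(X_t)\rangle$ converges in probability to a
positive number, while the limit is zero if $X_t$ is replaced by an independent
copy. Hence $\int\|P_tf-\EE f\|_{\ell_1}d\mu\to2$, whereas
$\|f-\EE f\|_{\ell_1}\le2$ everywhere. The stated inequality would therefore
force $Ce^{-ct}\ge1/2$ for all $t$.
\end{proof}

\section{$L_p$-Poincar\'e inequalities and $L_p-L_{p'}$ covariance
inequalities}\label{sec:Lp}

We can now answer question \eqref{question}. From here on, no regularity of the
density is assumed, so that uniform measures on convex bodies are included.

\begin{thm}\label{thm:poincare}
Let $Y$ be a $K$-convex Banach space. There is a constant $C_Y$ such that, for
every $n$, every log-concave probability measure $\mu$ on $\RR^n$ with a density,
every $p\in[1,\infty)$ and every $C^1$ function $f\in L_p(\mu;Y)$,
\begin{equation}\label{poincare}
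\|f-\EE f\|_p\le(p+C_Y)\,Is(\mu)^{-1}\,\|\nabla f\|_p .
\end{equation}
In particular, $\|f-\EE f\|_p\le C_Y\,p\,\|\nabla f\|_p$ when $\mu$ is isotropic.
\end{thm}

The case $p=1$ is a Cheeger inequality for $Y$-valued functions. For $Y=\RR$ and
$p=2$, the last assertion is the Kannan--Lov\'asz--Simonovits inequality. The
term $p$ in \eqref{poincare} is sharp. Indeed, for the Laplace distribution on
the line, $Is(\mu)=1$, and for $p>1$ the ratio $\|f-\EE f\|_p/\|f'\|_p$ tends to
$p$ for $f(x)=e^{\lambda x}$ as $\lambda\uparrow1/p$.

Before the proof, we state two consequences. For $g$ with values in $Y$ and $h$
with values in $Y^*$, put $\cov(g,h)=\EE\langle g-\EE g,h-\EE h\rangle$.

\begin{cor}[Covariance inequalities]\label{cor:cov}
Let $Y$ and $\mu$ be as in Theorem~\ref{thm:poincare}, let $p\in[1,\infty)$ and
$1/p+1/p'=1$. If $g\in L_p(\mu;Y)$ is $C^1$ and $h\in L_{p'}(\mu;Y^*)$, then
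\[
|\cov(g,h)|\le(p+C_Y)\,Is(\mu)^{-1}\,\|\nabla g\|_p\,\|h-\EE h\|_{p'} .
\]
If in addition $p>1$ and $h$ is $C^1$, then
\[
|\cov(g,h)|\le C_Y\,(p+p')\,Is(\mu)^{-2}\,\|\nabla g\|_p\,\|\nabla h\|_{p'} .
\]
\end{cor}

\begin{proof}
Use H\"older's inequality and \eqref{poincare} for $g$. For the second bound,
apply \eqref{poincare} also to $h$, in the $K$-convex space $Y^*$, and note that
$pp'=p+p'$.
\end{proof}

The next corollary is the counterpart, for log-concave measures, of the theorem
of \citet{IVV} that Rademacher type and Enflo type coincide.

\begin{cor}[Nonlinear type]\label{cor:type}
Let $r\in(1,2]$. A Banach space $Y$ has type $r$ if and only if there is a
constant $C$ such that
\[
\int\|f-\EE f\|^r\,d\mu\le C\sum_{i=1}^n\int\|\partial_if\|^r\,d\mu
\]
for every $n$, every isotropic log-concave measure $\mu$ on $\RR^n$ and every
$C^1$ function $f\in L_r(\mu;Y)$.
\end{cor}

\begin{proof}
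Type $r$ is equivalent to its Gaussian form
$\|F\|_\gamma\le C'(\sum_i\|Fe_i\|^r)^{1/r}$, and it implies $K$-convexity. The
inequality then follows from Theorem~\ref{thm:poincare} with $p=r$. For the
converse, take $\mu$ Gaussian and $f$ linear, and use the equivalence of Gaussian
moments.
\end{proof}

To pass from $L_2$ to $L_1$ we use a Mazur map. This device goes back to
\citet{Matousek} for graphs, and its Banach space version can be found in
\citet{LS}.

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
We begin with $p=1$, a regular measure $\mu$, and a compactly supported $C^1$
function $f$. By \eqref{decay}, there is a time $\tau=C_YC_P$ at which
$P_\tau-\EE$ has norm at most $1/2$ on the centered functions of $L_2(\mu;Y)$.
Thus, for every $w\in L_2(\mu;Y)$,
\begin{equation}\label{nonlinear}
\|w-\EE w\|_2\le2\|w-P_\tau w\|_2
\le2\big(\EE\|w(X_0)-w(X_\tau)\|^2\big)^{1/2}.
\end{equation}
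Define $\Psi(y)=y/\sqrt{\|y\|}$, with $\Psi(0)=0$. If $\|y\|\ge\|z\|>0$, then
\[
\|\Psi(y)-\Psi(z)\|\le\frac{\|y-z\|}{\sqrt{\|y\|}}+\sqrt{\|y\|}-\sqrt{\|z\|}
\le3\sqrt{\|y-z\|},
\]
and the resulting bound also holds for $z=0$. Moreover, since
$y=\|\Psi(y)\|\Psi(y)$,
\[
\|y-z\|\le\big(\|\Psi(y)\|+\|\Psi(z)\|\big)\,\|\Psi(y)-\Psi(z)\| .
\]
Let $w=\Psi(f-\EE f)$ and $D=\|f-\EE f\|_1=\|w\|_2^2$. Let $X,X'$ be independent
with law $\mu$. By the two bounds on $\Psi$ and \eqref{nonlinear},
\[
D\le\EE\|f(X)-f(X')\|\le4\|w\|_2\,\|w-\EE w\|_2
\le24\sqrt D\,\big(\EE\|f(X_0)-f(X_\tau)\|\big)^{1/2}.
\]
Inequality \eqref{local} with $p=1$, and then \eqref{kls}, give
\begin{equation}\label{L1}
\|f-\EE f\|_1\le C_Y\sqrt{C_P}\,\|\nabla f\|_1
\le C_Y\|\Sigma\|_{\op}^{1/2}\,\|\nabla f\|_1 .
\end{equation}

Every log-concave density is a limit of regular ones, in total variation and with
convergence of moments. It suffices to convolve it with a small Gaussian, multiply
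by $e^{-\eta|x|^2}$ with $\eta$ small, and normalize, see
\citet[Section~2]{BKL}. The inequality between the outer terms of \eqref{L1}
therefore holds for every log-concave $\mu$. It extends to all integrable $C^1$
functions, by applying it to $\chi(x/R)f(x)$ for a smooth cutoff $\chi$ and
letting $R\to\infty$. By \eqref{kls} we conclude that
\begin{equation}\label{L1general}
\|f-\EE f\|_1\le C_Y\,Is(\mu)^{-1}\|\nabla f\|_1 .
\end{equation}

Now let $p\ge1$. The real function $\phi=\|f-\EE f\|$ is locally Lipschitz, and
$|\nabla\phi|\le\|\nabla f\|_\gamma$ almost everywhere. Let $m$ be a median of
$\phi$. Applying \eqref{cheeger} to $\sign(\phi-m)|\phi-m|^p$ and using
H\"older's inequality, we get
\[
\|\phi-m\|_p\le p\,Is(\mu)^{-1}\|\nabla f\|_p .
\]
Finally, $m\le2\|\phi\|_1$ by Markov's inequality, and $\|\phi\|_1$ is bounded by
\eqref{L1general}. This proves \eqref{poincare}.
\end{proof}

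\begin{rem}
Inequality \eqref{nonlinear} is a nonlinear spectral gap in the sense of
\citet{MN}. It says that the Markov kernels $P_\tau$ of isotropic log-concave
measures form a family of expanders with respect to any given $K$-convex space,
at a time $\tau$ that depends only on that space.
\end{rem}

\section{Moment comparison and concentration}\label{sec:moments}

For linear functions, the assumption on the dual space can be dropped.
\citet{MP} proved that, in a space of finite cotype, sums with independent,
identically distributed and sufficiently integrable symmetric coefficients are
comparable to Gaussian sums. For log-concave coefficients and arbitrary norms,
\citet{EL} obtained a comparison with a logarithmic loss in the dimension. The
following theorem needs no independence and has no such loss.

\begin{thm}\label{thm:cotype}
Let $Y$ have cotype $q<\infty$ with constant $\kappa$, and let
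$X=(\xi_1,\dots,\xi_n)$ be an isotropic log-concave random vector. Then, for all
$y_1,\dots,y_n\in Y$,
\begin{equation}\label{comparison}
\Big(\EE\Big\|\sum_i\xi_iy_i\Big\|^2\Big)^{1/2}
\le C\sqrt q\,\kappa\,\Big(\EE\Big\|\sum_ig_iy_i\Big\|^2\Big)^{1/2},
\end{equation}
where the $g_i$ are independent standard Gaussian variables and $C$ is universal.
Conversely, if such an inequality holds in a Banach space with a constant
independent of $n$ and $X$, then the space has finite cotype.
\end{thm}

\begin{proof}
Let $f(x)=Fx=\sum x_iy_i$, and let $\mu$ be a regular log-concave measure. By
\eqref{rep}, $\nabla P_tf=FM_t$, where $M_t(x)=\EE_xJ_t$ has operator norm at most
one. For a unit vector $e$, the field $M_t^Te$ is the gradient of
$P_t\langle e,\cdot\rangle$. The scalar spectral gap therefore gives
$\int|M_t^Te|^2d\mu\le e^{-2t/C_P}$. Diagonalizing the state $\sigma_F$, we find
\[
\int\tr(\sigma_FM_tM_t^T)\,d\mu\le e^{-2t/C_P}.
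\]
Lemma~\ref{lem:state} and Jensen's inequality imply
$\|\nabla P_tf\|_2\le2\kappa\|F\|_\gamma e^{-2t/(qC_P)}$. By \eqref{telescope}
with $s=qC_P$,
\[
\|f-\EE f\|_2\le4\kappa\sqrt{qC_P}\,\|F\|_\gamma .
\]
We bound $C_P$ by \eqref{kls} and approximate the law of $X$ by regular measures,
as in the proof of Theorem~\ref{thm:poincare}. This gives \eqref{comparison}.

A space without finite cotype contains a $2$-isomorphic copy of $\ell_\infty^n$
for every $n$ \citep{MP}. Take for $y_i$ the basis of this copy, and for $\xi_i$
independent Laplace variables of variance one. The two expectations in
\eqref{comparison} then have square roots of order $\log n$ and $\sqrt{\log n}$.
\end{proof}

The same example shows that the factor $\sqrt q$ has the right order, because
$\ell_\infty^n$ has cotype $q=\log n$ with a bounded constant when $n\ge8$.

In a $K$-convex space the comparison can be reversed. Higher moments are then
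determined by the recent theorem of \citet[Theorem~1.1]{Zhang}. It states that
$\|N(X)\|_p\le\EE N(X)+(2+2e)s_p$ for every log-concave vector $X$, every
seminorm $N$ and every $p\ge1$, where $s_p$ is the largest $L_p$ norm of $\ell(X)$
over the linear forms $\ell$ with $|\ell|\le N$.

\begin{cor}\label{cor:moments}
Let $Y$ be $K$-convex, let $X$ be an isotropic log-concave vector in $\RR^n$, and
let $F:\RR^n\to Y$ be linear. For $p\ge2$, put
$s_p=\sup_{\|y^*\|\le1}\|\langle FX,y^*\rangle\|_p$. Then
\[
c_Y\big(\|F\|_\gamma+s_p\big)\le\big(\EE\|FX\|^p\big)^{1/p}
\le C_Y\|F\|_\gamma+(2+2e)\,s_p .
\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:cotype} and Zhang's inequality. For
the lower bound, it is clear that $s_p\le(\EE\|FX\|^p)^{1/p}$. By isotropy and
Theorem~\ref{thm:cotype} in $Y^*$, every linear $H:\RR^n\to Y^*$ satisfies
\[
\langle F,H\rangle=\EE\langle FX,HX\rangle
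\le C_Y\big(\EE\|FX\|^2\big)^{1/2}\|H\|_\gamma .
\]
We conclude with \eqref{Kconvex}.
\end{proof}

Thus, for the norms of a given $K$-convex space, all isotropic log-concave
vectors have the same second moments up to constants. For nonlinear functions we
obtain exponential concentration at the rate given by the isoperimetric constant.

\begin{cor}\label{cor:concentration}
Let $Y$ and $\mu$ be as in Theorem~\ref{thm:poincare}, and let $f:\RR^n\to Y$ be a
$C^1$ function with $\|\nabla f(x)\|_\gamma\le1$ for all $x$. Then, for $t\ge0$,
\[
\mu\Big(\|f-\EE f\|>\frac{C_Y+t}{Is(\mu)}\Big)\le\frac12\,e^{-t}.
\]
\end{cor}

\begin{proof}
The function $\phi=\|f-\EE f\|$ is $1$-Lipschitz, and its median $m$ is at most
$C_Y/Is(\mu)$ by \eqref{L1general}. Integrating the isoperimetric inequality
along the level sets of $\phi$ gives $\mu(\phi>m+u)\le\frac12e^{-Is(\mu)u}$ for
$u\ge0$.
\end{proof}

Proposition~\ref{prop:optimal}, Corollary~\ref{cor:type} and
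Theorem~\ref{thm:cotype} are characterizations, but Theorem~\ref{thm:poincare} is
not. Finite cotype is necessary for \eqref{question}, by
Theorem~\ref{thm:cotype}. On the other hand, $\ell_1$ is not $K$-convex and
satisfies \eqref{question}, as one sees by applying \eqref{cheeger} to each
coordinate. We have not been able to decide whether finite cotype is sufficient.
Proposition~\ref{prop:optimal} shows that a proof could not go through the
exponential decay of the semigroup.

\end{document}
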